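\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}

\title{Miyamoto groups of finitely generated Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The involutions of two Majorana axes generate a group of order at most $12$. For three or more axes it is not known whether this group, the Miyamoto group, must be finite, and the same question for abstract $6$-transposition groups includes the Burnside problem for exponent $5$. We show that the dihedral algebra $5A$ is the only possible source of infinite examples. In a Majorana algebra of any dimension, a finite set of axes either has a finite Miyamoto group or gives rise to infinitely many axes, any two of which generate an algebra of type $5A$.

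We then exclude the second alternative for all Majorana algebras that obey one further inequality, a weight four analogue of the Norton inequality which holds in the Griess algebra. The proofs use neither machine computation nor the classification of finite simple groups.
\end{abstract}

\section{Introduction}

The $2A$-involutions of the Monster form a class of $6$-transpositions. Conway \cite{Conway} attached to each of them an idempotent of the Griess algebra \cite{Griess}, called an axis, and Norton \cite{Norton} found that the subalgebras generated by two axes fall into nine types. Sakuma \cite{Sakuma} recovered this list from the theory of vertex operator algebras. Ivanov \cite{Ivanov} turned the properties behind Sakuma's proof into the axioms of a Majorana algebra, and the list was derived from these axioms in \cite{IPSS}.

Each axis $a$ of a Majorana algebra determines an automorphism $\tau_a$ of order at most two. The group generated by these automorphisms, for $a$ in a given set of axes, is the Miyamoto group of that set. It is a $6$-transposition group, and the usual way to classify Majorana algebras is to list the possible groups and then construct the algebras for each of them. However, the axioms do not require the algebra to be finite-dimensional or the group to be finite. The first question for this programme is therefore whether finitely many axes always have a finite Miyamoto group.

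The question already arises for three axes. Mamontov, Staroletov and Whybrow \cite{MSW} had to assume finiteness in their study of minimal $3$-generated algebras. They observed that the free Burnside group $B(2,5)$, extended by an involution, is a $3$-generated $6$-transposition group, so that a purely group theoretic proof would settle an open case of the Burnside problem (see also \cite{Gorshkov, McInroy}). At the same time, any general proof has to accommodate the Monster, which is generated by three $2A$-involutions (see \cite{AM}).

Several families of groups with three generators have been determined case by case \cite{AM, KMS, Whybrow}. For arbitrarily many generators, we know of two earlier results. The group is finite if the algebra is finite-dimensional \cite{GMMS}. Also, when the eigenvalue $\frac14$ or $\frac1{32}$ is missing altogether, the algebra is of Jordan type, and finiteness follows from the theory of $3$-transposition groups \cite{CH, HRS}.

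Our main result, Theorem~\ref{t:main}, holds for any finite number of axes and makes no assumption on the dimension. It states that the Miyamoto group is finite unless there is a closed set of axes in which every finite subset is of type $5A$ with some common axis. In particular, \emph{a finitely generated Majorana algebra with no subalgebra of type $5A$ has a finite Miyamoto group}. In Theorem~\ref{t:W4} we show that the exception cannot occur if the algebra obeys an inequality which comes from weight four of a unitary vertex operator algebra, just as the Norton inequality comes from weight three. We have not been able to exclude the exception using the Majorana axioms alone. We also make no claim that the algebras themselves are finite-dimensional (compare \cite[Problem~5.12]{GS}).

The starting point is that the inner product of two axes takes only finitely many values. Host's idempotent theorem \cite{Host} then shows that, in each orbit of a suitable subgroup of finite index, almost all pairs of axes have the same type. We rule out each such type other than $5A$. Section~2 contains the results on groups that this requires, and in Section~3 we apply them to Majorana algebras.

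\section{Groups generated by involutions}

Groups act on the right, $G_a$ is the stabiliser of $a$, and $[g,h]=g^{-1}h^{-1}gh$. Following \cite{MS}, an \emph{axet} consists of a group $G$, a $G$-set $X$ and a map $a\mapsto\tau_a$ from $X$ to $G$ such that $\tau_a^2=1$, $a^{\tau_a}=a$ and $\tau_{a^g}=\tau_a^g$. Note that $\tau_a$ is central in $G_a$.

\medskip
\noindent\textbf{Notation.} Given $a,q\in X$, we put $\rho=\tau_a\tau_q$, $q_{2i}=a^{\rho^i}$ and $q_{2i+1}=q^{\rho^i}$. Thus $q_0=a$, $q_1=q$ and $\tau_{q_i}=\tau_a\rho^i$, and $\tau_{q_i}$ sends $q_j$ to $q_{2i-j}$. The pair $\{a,q\}$ has \emph{order $m$} if $q_i=q_j$ exactly when $i\equiv j \pmod m$; in this case $\rho^m=1$. We only consider axets in which every pair has an order. If the order is $3$, then $a^{\tau_q}=q^{\tau_a}$, and we denote this point by $a\circ q$.

\begin{defn}
A non-empty subset $O\subseteq X$ is \emph{closed} if $a^{\tau_b}\in O$ for all $a,b\in O$. A closed subset $O$ is \emph{$m$-generic} if for every finite $F\subseteq O$ there exists $b\in O$ such that $\{a,b\}$ has order $m$ for all $a\in F$.
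\end{defn}

This section has two main results. The first says that, in a $3$-generic set, one pair of order other than $1$ and $3$ forces many more.

\begin{thm}\label{t:three}
Let $O$ be $3$-generic, let $a,q\in O$ be a pair of order $m\notin\{1,3\}$, and let $F$ be a finite set on which $G_a$ acts. Then there exist $z\in G_a$, which is a product of an even number of elements $\tau_p$ with $p\in O$, and points $p_{ij}\in O$ for $i,j\in\Z/m\Z$, such that
\begin{enumerate}[(i)]
\item $z$ acts trivially on $F$, but $q^z\neq q$;
\item $p_{i0}=q_i$, $p_{0j}=q_j^z$ and $p_{-j,-j}=q_j^{z^{-1}}$;
\item $\tau_{p_{kl}}$ sends $p_{ij}$ to $p_{2k-i,2l-j}$.
\end{enumerate}
In particular, if $m$ is prime then $\{q,q^z\}$ has order $m$.
\end{thm}

The second says that inner products with finitely many values are governed by finite ``supports''.

\begin{thm}\label{t:supports}
Let a countable group $G$ act by linear isometries on a real Hilbert space. Let $X$ be a union of finitely many orbits, and suppose that the inner product takes finitely many values on $X\times X$. Then there exist a normal subgroup $G_0$ of finite index, a $G$-set $\Omega$ with no finite orbits, and finite sets $S(a)\subseteq\Omega$ for $a\in X$, with $S(a^g)=S(a)^g$, such that
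\begin{enumerate}[(i)]
\item if $a\in X$ has an infinite orbit then $a\in S(a)$;
\item if $a,c\in X$, and $g\in G_0$ fixes $\Delta=S(a)\cap S(c)$ pointwise and satisfies $S(a^g)\cap S(c)=\Delta$, then $(a^g,c)=(a,c)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~\ref{t:supports} is a reformulation of Host's theorem. Related structure theory for Hilbert spaces, also based on weak limits, is developed by Chevalier and Hrushovski \cite{ChH}.
\end{rmk}

\subsection{Preliminaries}

We need the following known results.

\begin{lem}[\cite{BHN, PMN}]\label{l:neumann}
No group is a union of finitely many cosets of subgroups of infinite index. Consequently, if $\Phi$ and $\Phi'$ are finite subsets of an $H$-set and every point of $\Phi$ has an infinite orbit, then $\Phi^h\cap\Phi'=\emptyset$ for some $h\in H$.
\end{lem}

\begin{lem}[\cite{CH, Fischer}]\label{l:fischer}
Let $G$ be generated by a conjugacy class $D$ of involutions whose pairwise products have order at most $3$. Then $G$ is locally finite. If $G$ is finite and no two distinct elements of $D$ commute, then $G$ has a normal $3$-subgroup of index $2$.
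\end{lem}

\begin{lem}[\cite{Host}]\label{l:host}
Let $G$ be a discrete group. If the indicator function of $Z\subseteq G$ is a matrix coefficient of a unitary representation of $G$, then $Z$ is a finite Boolean combination of cosets of subgroups of $G$.
\end{lem}

The next lemma is proved by the argument of Dietzmann's lemma, which is its last assertion.

\begin{lem}\label{l:dietzmann}
Let $P$ be generated by a normal set $T$ of elements of order at most $2$, and let $P$ act transitively on a set $Z$. If $|\{p^t\mid t\in T\}|\leq r$ for all $p\in Z$, then $|Z|\leq 1+r+\dots+r^r$. In particular, if $T$ is finite then so is $P$.
\end{lem}

\begin{proof}
Let $t_1\cdots t_l$ be a shortest word in $T$ taking $p$ to a given point. If $l>r$, then $p^{t_i}=p^{t_j}$ for some $i<j$. Move $t_i$ to the first position and $t_j$ to the second, replacing the letters that they pass by conjugates. As $p^{t_it_j}=p$, the word can be shortened; a contradiction. So $l\leq r$, and the bound follows. For the last assertion, use the regular action.
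\end{proof}

\subsection{Proof of Theorem~\ref{t:three}}

For $p\in O$ put $\pi_p=\tau_p\tau_a$. Then $\tau_a$ inverts $\pi_p$, and
\[
\tau_p=\tau_a\pi_p^{-1},\qquad \pi_{p^{\tau_a}}=\pi_p^{-1},\qquad \pi_{p^{\tau_c}}=\pi_c\pi_p^{-1}\pi_c .
\]
If $\{a,p\}$ has order $3$, then $\pi_p^3=1$ and $a^{\pi_p}=p$. We call $(p,r)$ a \emph{frame} if the pairs $\{a,p\}$, $\{a,r\}$, $\{p,r\}$ and $\{p,r^{\tau_a}\}$ all have order $3$. In this case $(r,p)$ and $(p,p\circ r)$ are frames too, since the pairs that they involve are images of these four pairs under $\langle\tau_a,\tau_p\rangle$, or are $\{p,p\circ r\}$. Put $u(p,r)=\pi_p\pi_r\pi_p^{-1}\pi_r^{-1}$.

\begin{lem}\label{l:frames}
\begin{enumerate}[(i)]
\item If $(p,r)$ is a frame, then $\langle\pi_p,\pi_r\rangle$ has exponent dividing $3$ and class at most $2$. The element $u(p,r)=[\pi_p,\pi_r]$ fixes $a$, and $u(r,p)=u(p,p\circ r)=u(p,r)^{-1}$.
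\item If $(c,p)$, $(c,r)$ and $(p,r)$ are frames, then $u(c\circ p,c\circ r)=u(c,p)^{-1}u(p,r)u(c,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\alpha=\pi_p$ and $\beta=\pi_r$ satisfy $\alpha^3=\beta^3=(\alpha\beta^{-1})^3=(\alpha\beta)^3=1$, and these relations define the extraspecial group of order $27$ and exponent $3$. We have $p^{\tau_r}=a^{\alpha^{-1}\beta^{-1}}$ and $r^{\tau_p}=a^{\beta^{-1}\alpha^{-1}}$. These two points coincide, so $[\alpha,\beta]$ fixes $a$. The last formula in (i) follows from $\pi_{p\circ r}=\alpha\beta^{-1}\alpha$.

For (ii), note that $u(p,r)=\pi_p\tau_r\tau_p\pi_r^{-1}$. Hence $u(c\circ p,c\circ r)=s_p^{-1}u(p,r)s_r$, where
\[
s_p=\pi_p\tau_c\pi_{c\circ p}^{-1}=\tau_a\pi_p^{-1}\pi_c^{-2}\pi_p\pi_c^{-1}=\tau_a[\pi_p,\pi_c^{-1}]=\tau_au(c,p).
\]
The two factors $\tau_a$ cancel because $\tau_a$ is central in $G_a$.
\end{proof}

We call $p\in O$ \emph{good} if $\{p,q_i\}$ has order $3$ for all $i$. If $p$ is good then so is $p^{\tau_a}$.

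\begin{lem}\label{l:trivial}
There is a frame $(b,d)$ such that $u(b,d)$ acts trivially on $F$ and the points $b$, $d$, $d^{\tau_b}$ and $d^{\tau_a\tau_b}$ are good.
\end{lem}

\begin{proof}
As $O$ is $3$-generic, we can choose $b_1,b_2,\ldots\in O$ so that $b_n$ forms a pair of order $3$ with every image of $q_0,\dots,q_{m-1},b_1,\dots,b_{n-1}$ under a product of at most three of $\tau_a,\tau_{b_1},\dots,\tau_{b_{n-1}}$. By Ramsey's theorem, there are three terms $c,b,e$, occurring in this order, such that $u(c,b)$, $u(c,e)$ and $u(b,e)$ induce the same permutation $h$ of $F$. By the choice of the sequence, any two of $b,c,e$ form a frame, as do $(b,c\circ e)$, $(c,e\circ b)$ and $(e,b\circ c)$.

Let $\xi_b$, $\xi_c$ and $\xi_e$ be the permutations of $F$ induced by $u(b,c\circ e)$, $u(c,e\circ b)$ and $u(e,b\circ c)$. Lemma~\ref{l:frames}(ii), with $p=b$ and $r=c\circ e$, gives
\[
u(e,b\circ c)^{-1}=u(b,c)\,u(b,c\circ e)\,u(e,c).
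\]
This formula and its two images under the cycle $b\to c\to e\to b$ show that
\[
\xi_e^{-1}=h^{-1}\xi_bh^{-1},\qquad \xi_b^{-1}=h\xi_ch,\qquad \xi_c^{-1}=h^{-1}\xi_eh.
\]
Since $h^3=1$, the first and third equations give $\xi_c=h\xi_b$. The second then gives $\xi_b^{-1}=h^{-1}\xi_bh$. As $h^3=1$, this forces $\xi_b^2=1$. But $\xi_b^3=1$, so $\xi_b=1$. We take $d=c\circ e=e^{\tau_c}$. The four points in the statement are good by the choice of the sequence.
\end{proof}

The first assertion of the next lemma is the familiar identity for groups with triality \cite{Doro}.

\begin{lem}\label{l:triality}
Let $p$ be good and $\gamma=\pi_p$. Then $\rho$, $\rho^{\gamma}$ and $\rho^{\gamma^{-1}}$ commute and have product $1$. The element $\ell_\gamma=(\rho^\gamma)^{-1}$ sends $q_i$ to $q_{i+1}$ for all $i$.
\end{lem}

\begin{proof}
We have $\gamma\rho^i=\tau_p\tau_{q_i}$, so $(\gamma\rho^i)^3=1$. Taking $i=1$ and $i=-1$, we obtain $\rho^{\gamma^2}\rho^\gamma\rho=1=\rho\rho^\gamma\rho^{\gamma^2}$, which proves the first assertion. The equality $p^{\tau_{q_i}}=q_i^{\tau_p}$ can be written as $a^{\gamma^{-1}\rho^i}=q_{-i}^{\gamma^{-1}}$. Thus $a^{\ell_\gamma^{\,j}}=q_j$ for all $j$.
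\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Take $(b,d)$ as in Lemma~\ref{l:trivial} and put $\alpha=\pi_b$, $\beta=\pi_d$ and $z=[\alpha,\beta]$. Each of the elements $\alpha$, $\beta$, $\gamma_1=\alpha^{-1}\beta\alpha^{-1}$, $\gamma_2=\alpha\beta\alpha$ and their inverses has the form $\pi_p$ with $p$ good. Moreover, $\alpha\beta=\gamma_1z^{-1}$ and $\alpha^{-1}\beta=\gamma_2z$. Conjugating by $\beta$ the identity of Lemma~\ref{l:triality} for $\alpha$, we see that
\[
t_1=\ell_\beta,\qquad t_2=\ell_{\gamma_2}^{\,z},\qquad t_3=\ell_{\gamma_1}^{\,z^{-1}}
\]
commute and have product $1$. Their orders divide $m$, and their $j$-th powers send $a$ to $q_j$, $q_j^z$ and $q_j^{z^{-1}}$ respectively. So the points $p_{ij}=a^{t_1^it_2^j}$ satisfy (ii). If $q^z=q$, then $t_1$, $t_2$ and $t_3$ agree on $a$, and so $q_3=a^{t_1t_2t_3}=q_0$. This contradicts $m\notin\{1,3\}$, and (i) follows.

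Next, $(q^z)^{t_1}=a^{t_2t_1}=q_{-1}^{z^{-1}}$. Replacing $d$ by $d^{\tau_a}$ inverts $\beta$ and $z$, so the same construction shows that $t_1'=\ell_{\beta^{-1}}$ also sends $q^z$ to $q_{-1}^{z^{-1}}$. Therefore $t_1t_1'^{-1}$ fixes $a$ and $q^z$, and hence fixes every $q_j^z$. It commutes with $t_1$, so it fixes every $p_{ij}$. Since $t_1^{\tau_a}=t_1'^{-1}$, we obtain
\[
p_{ij}^{\tau_a}=(q_j^z)^{t_1^i\tau_a}=(q_{-j}^z)^{t_1'^{-i}}=p_{-i,-j}.
\]
Conjugating $\tau_a$ by $t_1^kt_2^l$ gives (iii). Finally, (iii) shows that the order of $\{q,q^z\}=\{p_{10},p_{01}\}$ divides $m$, and by (i) it is not $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:supports} and its consequences}

For a commensurability class $\cK$ of subgroups of $G$, let $\cA_\cK$ be the real span of the indicator functions of the cosets $gK$ with $g\in G$ and $K\in\cK$. Left translations preserve each $\cA_\cK$, and right translations permute these spaces.

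\begin{lem}\label{l:direct}
The sum of the spaces $\cA_\cK$ is direct. It contains every real matrix coefficient of a unitary representation of $G$ that takes finitely many values.
\end{lem}

\begin{proof}
Suppose that $\psi_1+\dots+\psi_n=0$, where $0\neq\psi_i\in\cA_{\cK_i}$ and the classes $\cK_i$ are distinct. We may assume that $\cK_1$ is maximal among them under inclusion up to finite index. The function $\psi_1$ is a non-zero constant on some coset $gK$ with $K\in\cK_1$. The supports of the other $\psi_i$ must cover $gK$, but they meet it in finitely many cosets of subgroups of infinite index in $K$. This contradicts Lemma~\ref{l:neumann}.

Matrix coefficients form an algebra under pointwise multiplication. If one of them takes finitely many values, then the indicator function of each level set is a polynomial in it. The second assertion now follows from Lemma~\ref{l:host}.
\end{proof}

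\begin{proof}[Proof of Theorem~\ref{t:supports}]
Let $c\in X$. For each orbit $b^G\subseteq X$, decompose the function $g\mapsto(b^g,c)$ as in Lemma~\ref{l:direct}. By uniqueness, its components are invariant under left translation by $G_b$. They therefore define functions on $b^G$, independent of the choice of $b$, which we extend by zero to $X$. Let $C(c)$ be the finite set of non-zero functions obtained in this way from all the orbits. Then
\begin{equation}\label{e:sum}
(a,c)=\sum_{\psi\in C(c)}\psi(a)\qquad\text{for all }a\in X.
\end{equation}
The group $G$ acts on functions by $\psi^g(a)=\psi(a^{g^{-1}})$, and $C(c^g)=C(c)^g$. So $C=\bigcup_cC(c)$ has finitely many orbits.

Let $G_0$ be the kernel of the action of $G$ on the union of the finite orbits in $C$. Let $\Omega$ be the disjoint union of the infinite orbits in $C$ and in $X$, and put
\[
S(a)=\Omega\cap\bigl(\{a\}\cup C(a)\cup\{\psi\in C\mid\psi(a)\neq0\}\bigr).
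\]
This set is finite. Indeed, as a function on $G$, each $\psi\in C$ is invariant under right translation by some subgroup $K$ and is supported on finitely many cosets $g_iK$. If $a=b^g$ and $\psi^h(a)\neq0$, then $h\in Kg_i^{-1}g$ for some $i$, which leaves finitely many possibilities for $\psi^h$.

Property (i) is clear. For (ii), we compare the terms of \eqref{e:sum} for $a$ and $a^g$. If $\psi\in C(c)$ has a finite orbit or lies in $\Delta$, then $g$ fixes $\psi$, so $\psi(a^g)=\psi(a)$. Any other $\psi\in C(c)$ lies in neither $S(a)$ nor $S(a^g)$, so $\psi(a^g)=\psi(a)=0$.
\end{proof}

We keep the notation of Theorem~\ref{t:supports}. By a \emph{limit vector} of a subset of $X$ we mean a weak limit of a sequence of distinct elements of that subset. Every infinite subset has a limit vector, by weak compactness. By Ramsey's theorem, a limit vector $y$ is the weak limit of a sequence in which any two distinct terms have inner product $(y,y)$.

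\begin{lem}\label{l:limit}
Let $\Delta\subseteq S(a)$ with $a\in S(a)\setminus\Delta$. Suppose that $H\leq G_0$ fixes $\Delta$ pointwise and that every point of $S(a)\setminus\Delta$ has an infinite $H$-orbit. Then $a^H$ has an $H$-invariant limit vector $y(a,H)$ such that
\[
(y(a,H),c)=(a^h,c)\qquad\text{whenever } c\in X,\ h\in H \text{ and } S(a^h)\cap S(c)\subseteq\Delta .
\]
\end{lem}

\begin{proof}
By Theorem~\ref{t:supports}(ii), for a fixed $c$ the right hand side is the same for all such $h$. By Lemma~\ref{l:neumann}, there are $h_n\in H$ such that the sets $(S(a)\setminus\Delta)^{h_n}$ are pairwise disjoint. For each $c$, almost all $h_n$ satisfy the condition, so the vectors $a^{h_n}$ converge weakly to a vector as required. This vector lies in the closed span of $X$ and is determined there by the displayed formula. Hence it is $H$-invariant.
\end{proof}

For a finite set $\Delta\subseteq\Omega$, let $G_\Delta$ be its pointwise stabiliser in $G_0$.

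\begin{lem}\label{l:Y}
There are finite sets $Y(a)\subseteq X$ for $a\in X$, with $Y(a^g)=Y(a)^g$ for all $g\in G$, having the following property. If $c\notin Y(a)$ and $a\notin Y(c)$, then $a^{G_0}$ and $c^{G_0}$ have limit vectors $y$ and $y'$ respectively with $(y,y')=(a,c)$.
\end{lem}

\begin{proof}
Let $Y(a)$ consist of those $c\in X$ for which there is $\Delta\subseteq S(a)\cap S(c)$ such that $c^{G_\Delta}$ is finite. For each $k$, the group $G_0$ has finitely many orbits on tuples $(c,\omega_1,\dots,\omega_k)$ with $\omega_i\in S(c)$. Hence $\{c\mid\Delta\subseteq S(c)\}$ is a finite union of $G_\Delta$-orbits, and so $Y(a)$ is finite.

Let $c\notin Y(a)$ and $a\notin Y(c)$, and put $\Delta=S(a)\cap S(c)$. Then $a$ and $c$ have infinite $G_\Delta$-orbits. Let $H$ be the subgroup of $G_\Delta$ fixing every point of $S(a)\cup S(c)$ whose $G_\Delta$-orbit is finite. It has finite index in $G_\Delta$, so Lemma~\ref{l:limit} provides $y=y(a,H)$ and $y'=y(c,H)$, with $(y,c)=(a,c)$. As $y$ is $H$-invariant, $(y,y')=(y,c)$.
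\end{proof}

\section{Majorana theory}

\subsection{Definitions and background}

Let $V$ be a commutative real algebra, of arbitrary dimension, with a positive definite symmetric bilinear form such that, for all $u,v,w\in V$,
\begin{description}
\item[M1] $(u\cdot v,w)=(u,v\cdot w)$;
\item[M2] $(u\cdot u,v\cdot v)\geq(u\cdot v,u\cdot v)$ (the \emph{Norton inequality}).
\end{description}
An element $a\in V$ is a \emph{Majorana axis} if
\begin{description}
\item[M3] $a\cdot a=a$ and $(a,a)=1$;
\item[M4] $V$ is the sum of the eigenspaces $V_\mu^{(a)}$ of $\ad_a\colon v\mapsto a\cdot v$, for $\mu\in\{1,0,\frac14,\frac1{32}\}$;
\item[M5] $V_1^{(a)}$ is spanned by $a$;
\item[M6] the linear map $\tau_a$ that negates $V_{1/32}^{(a)}$ and fixes the other eigenspaces is an automorphism of $V$;
\item[M7] the linear map $\sigma_a$ that negates $V_{1/4}^{(a)}$ and fixes $V_1^{(a)}\oplus V_0^{(a)}$ is an automorphism of the subalgebra of fixed points of $\tau_a$.
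\end{description}
The algebra $V$ is a \emph{Majorana algebra} if it is generated by Majorana axes \cite{Ivanov}.

By M1, the eigenspaces of an axis are orthogonal. So $\tau_a$ and $\sigma_a$ are isometries, and $\tau_a$ sends axes to axes. The axes of $V$ thus form an axet. The maps $\tau_a$ and $\ad_a$ extend to the Hilbert space completion $\cH$ of $V$, where $\ad_a$ is a positive operator of norm $1$. We use the following part of the classification of dihedral algebras, in the notation of Section~2.

\begin{thm}[\cite{IPSS}]\label{t:sakuma}
Two Majorana axes $a$ and $q$ generate an algebra of one of the following types, and a pair of type $NX$ has order $N$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|ccccccccc|}\hline
\text{Type}&1A&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
(a,q)&1&\frac18&0&\frac{13}{256}&\frac1{64}&\frac1{32}&\frac1{64}&\frac3{128}&\frac5{256}\\ \hline
\end{array}
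\]
\begin{enumerate}[(i)]
\item In type $2B$, we have $a\cdot q=0$. In type $2A$, we have $a\cdot q=\frac18(a+q-e)$, where $e=a^{\sigma_q}=q^{\sigma_a}$ is an idempotent with $(a,e)=(q,e)=\frac18$.
\item In type $3C$, the projection of $q$ to $V_{1/4}^{(a)}$ is zero.
\item In type $4A$, the pair $\{a,q_2\}$ has type $2B$. In type $4B$, it has type $2A$, and the projection of $q$ to $V_{1/4}^{(a)}$ is the non-zero vector $\frac1{16}(q_2^{\sigma_a}-q_2)$.
\item In type $5A$, there is a vector $w$, orthogonal to all $q_i$ and with $(w,w)=875/2^{19}$, such that
\begin{align*}
a\cdot q_1&=\tfrac1{128}(3a+3q_1-q_2-q_{-1}-q_{-2})+w,\\
a\cdot q_2&=\tfrac1{128}(3a+3q_2-q_1-q_{-1}-q_{-2})-w.
\end{align*}
\item In type $6A$, the pairs $\{q_i,q_{i+2}\}$ have type $3A$ and the pairs $\{q_i,q_{i+3}\}$ have type $2A$.
\end{enumerate}
\end{thm}

\subsection{Finitely generated Majorana algebras}

For a set $B$ of axes, let $G(B)=\langle\tau_b\mid b\in B\rangle$ be its \emph{Miyamoto group} and put $\overline B=B^{G(B)}$. If $B$ is finite then, by Lemma~\ref{l:dietzmann}, $G(B)$ is finite if and only if $\overline B$ is finite. Our main result is the following.

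\begin{thm}\label{t:main}
Let $A_0$ be a finite set of axes of a Majorana algebra $V$ of arbitrary dimension. Then either $G(A_0)$ and $\overline{A_0}$ are finite, or $\overline{A_0}$ contains a $5$-generic subset. In the second case, $\overline{A_0}$ contains infinitely many axes, any two of which generate an algebra of type $5A$.
\end{thm}

\begin{cor}
If a Majorana algebra has no dihedral subalgebra of type $5A$, then the group generated by its Majorana involutions is locally finite. In particular, the Miyamoto group of a finite set of axes is finite if it has no element of order $5$.
\end{cor}

Throughout the proof we write $G=G(A_0)$ and $A=\overline{A_0}$. By Theorem~\ref{t:sakuma}, the results of Section~2.3 apply to $X=A\subseteq\cH$, and we use $G_0$, $S$ and $Y$ as defined there.

Our strategy is as follows. We first show that there are no infinite sets of axes of pairwise type $2A$ or $2B$. This allows us to attach a generic type to each infinite $G_0$-orbit. In Section~3.3 we then deal with the generic types of orders $6$, $3$ and $4$ in turn.

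Put $s=\sum_{c\in A_0}c$. We claim that
\begin{equation}\label{e:s}
(b,s)\geq\tfrac1{64}\qquad\text{for all }b\in A.
\end{equation}
Otherwise $b$ has type $2B$ with every element of $A_0$, so $G$ fixes $b$. Then $b\in A_0$ and $(b,s)\geq1$; a contradiction.

\begin{prop}\label{p:cliques}
Every limit vector $y$ of $A$ satisfies $0<(y,y)\leq\frac{13}{256}$.
\end{prop}

\begin{proof}
By \eqref{e:s}, we have $y\neq0$. So we must show that there are no axes $a_1,a_2,\ldots\in A$ of pairwise type $2A$. Suppose that they exist. We may assume that they lie in one $G$-orbit. They converge weakly to a vector $y$ with $(y,y)=\frac18$.

Let $W$ be the subalgebra that they generate. Each $\tau_{a_n}$ is trivial on $W$, so $\sigma_n=\sigma_{a_n}$ is an isometric automorphism of $W$. Put $\Sigma=\langle\sigma_n\mid n\geq1\rangle$ and $D=a_1^\Sigma$; this set contains every $a_n$. The elements of $D$ are axes of $W$ whose maps $\tau$ are trivial on $W$, so any two distinct ones have type $2A$ or $2B$. Hence, as in \cite{HRS}, the map $p\mapsto\sigma_p$ makes $D$ an axet for $\Sigma$, in which these types have orders $3$ and $2$ respectively.

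Put $e_{mn}=a_m^{\sigma_n}=a_n^{\sigma_m}\in D$. For distinct $k,m,n$, the number $(e_{mn},a_k)$ is symmetric in the three indices. By Ramsey's theorem, we may assume from the outset that it is constant. The constant is then $0$ or $\frac18$.

\smallskip
\emph{Case 1: the constant is $0$.} If $k,l,m,n$ are distinct, then $\sigma_l$ fixes $e_{mn}$, and so $(e_{mn},e_{kl})=(e_{mn},a_k)=0$. Let $h_m=y^{\sigma_m}$, which is the weak limit of $e_{mn}$ as $n\to\infty$. The vectors $h_m$ are pairwise orthogonal, so they tend weakly to $0$. Also $(h_m,h_m)=(h_m,a_m)=\frac18$.

For an axis $c$ and an idempotent $e$ we have $(c,e)=(c\cdot e,e)\geq\frac1{128}\|e^{\tau_c}-e\|^2$. Passing to the weak limit, we get $\|h_m^{\tau_c}-h_m\|^2\leq128(c,h_m)$, which tends to $0$. Hence $\|h_m^g-h_m\|\to0$ for every $g\in G$.

Fix an integer $M$. As the $G$-orbit of $a_m$ is infinite, it contains $M$ distinct axes $a_m^g$ where $g$ has length at most $M$ in the generators of $G$. Let $u_m$ be their average. Then $(u_m,u_m)\leq\frac18+\frac1M$. On the other hand, $(u_m,h_m)\to\frac18$ and $(h_m,s)\to0$, while $(u_m,s)\geq\frac1{64}$ by \eqref{e:s}. Bessel's inequality gives
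\[
\liminf_m\,(u_m,u_m)\geq\frac18+\frac1{64^2(s,s)}.
\]
This is a contradiction when $M$ is large.

\smallskip
\emph{Case 2: the constant is $\frac18$.} Now $(y^{\sigma_m},y)=(y,y)$, so $\Sigma$ fixes $y$ and $(p,y)=\frac18$ for all $p\in D$. Each $p\in D$ therefore has type $2A$ with almost all $a_k$. Thus $D$ is $3$-generic.

By Lemma~\ref{l:fischer}, the group $\Sigma_n=\langle\sigma_1,\dots,\sigma_n\rangle$ is finite. Let $D_n=a_1^{\Sigma_n}$ have $N$ elements, each of type $2A$ with $k$ others, and let $v$ be their sum. Then $(v,v)=N(1+k/8)$ and $(v,y)=N/8$, so $N\leq k+8$ by the Cauchy--Schwarz inequality. Letting $n$ grow, we see that each $a\in D$ has type $2B$ with at most seven elements of $D$. Let $F$ be the set of these elements. If $q\in F$, then Theorem~\ref{t:three} gives an element $z$ that both fixes and moves $q$. So $F$ is empty, and all pairs of distinct elements of $D$ have type $2A$.

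By Lemma~\ref{l:fischer}, $\Sigma_n$ has a normal $3$-subgroup of index $2$. This subgroup is generated by elements inverted by $\sigma_1$, so $\sigma_1$ inverts its Frattini quotient, and $\Sigma_n$ maps onto $S_3$. The three transpositions divide $D_n$ into three parts of size $\nu=N/3$. Let $v_0,v_1,v_2$ be the sums of the parts. By Theorem~\ref{t:sakuma}(i),
\[
v_0\cdot v_0=\tfrac{\nu+7}8\,v_0,\qquad v_0\cdot(v_1-v_2)=\tfrac\nu4\,(v_1-v_2).
\]
So the idempotent $\frac8{\nu+7}v_0$ has the non-zero eigenvector $v_1-v_2$, with eigenvalue $\eta=\frac{2\nu}{\nu+7}$. The Norton inequality for these two vectors gives $\eta\geq\eta^2$, that is, $N\leq21$. This is false for $n>21$.
\end{proof}

\begin{rmk}
The last step of this proof is the only place where we use M2. For other consequences of this axiom, see \cite{CR}.
\end{rmk}

Let $O\subseteq A$ be an infinite $G_0$-orbit. It is closed, because for $a\in O$ the element $\tau_a$ permutes the $G_0$-orbits and fixes $a$. Lemma~\ref{l:limit}, with $\Delta=\emptyset$, provides a $G_0$-invariant limit vector $x_O$ of $O$. Put $\lambda_O=(x_O,x_O)$. Then $(x_O,a)=\lambda_O$ for all $a\in O$, and
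\begin{equation}\label{e:generic}
(a,b)=\lambda_O\qquad\text{if }a,b\in O\text{ and }S(a)\cap S(b)=\emptyset .
\end{equation}
Every limit vector $y$ of $O$ has $(y,x_O)=\lambda_O$, and so
\begin{equation}\label{e:least}
(y,y)\geq\lambda_O,\quad\text{with equality only if }y=x_O.
\end{equation}

\begin{lem}\label{l:partners}
Let $a,c\in O$. Suppose that $(a,c)=\frac18$, or that $(a,c)=0$ and $\lambda_O=\frac1{32}$. Then $c\in Y(a)$ or $a\in Y(c)$. If moreover $c=a^{\tau_b}$ for some $b\in A$, then $c\in Y(a)$.
\end{lem}

\begin{proof}
If the first assertion fails, then by Lemma~\ref{l:Y} there are limit vectors $y,y'$ of $O$ with $(y,y')=(a,c)$. By Proposition~\ref{p:cliques}, $(y,y')\leq\frac{13}{256}<\frac18$, so we are in the second case. There $\|y+y'\|^2\leq\frac{13}{128}$ and $(y+y',x_O)=\frac1{16}$. The Cauchy--Schwarz inequality gives $\frac1{256}\leq\frac{13}{128}\cdot\frac1{32}$, which is false. The last assertion holds because $\tau_b$ interchanges $a$ and $c$.
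\end{proof}

\begin{lem}\label{l:type}
There is a type $NX$ with $N\geq3$ having the following property. If $a,b_1,b_2,\ldots\in O$ and $b_n$ tends weakly to $x_O$, then $\{a,b_n\}$ has type $NX$ for almost all $n$. In particular, $O$ is $N$-generic.
\end{lem}

\begin{proof}
The numbers $(a,b_n)$ take finitely many values and tend to $\lambda_O$, so almost all are equal to $\lambda_O$. We have $0<\lambda_O\leq\frac{13}{256}$, and $\lambda_O$ determines the type unless $\lambda_O=\frac1{64}$. In that case, let $v$ be the projection of $x_O$ to the $\frac14$-eigenspace of $a$ in $\cH$. It is the weak limit of the projections of the $b_n$.

If infinitely many pairs $\{a,b_n\}$ have type $3C$, then $v=0$. If infinitely many have type $4B$, then for these $n$ we have $a^{\tau_{b_n}}\in Y(a)$ by Lemma~\ref{l:partners}. By Theorem~\ref{t:sakuma}(iii), the corresponding projections lie in a finite set of non-zero vectors, so $v\neq0$. Whether $v$ is zero depends on neither $a$ nor the sequence.
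\end{proof}

We call $NX$ the \emph{generic type} of $O$.

\subsection{Proof of Theorem~\ref{t:main}}

\begin{lem}\label{l:six}
The generic type of $O$ is not $6A$.
\end{lem}

\begin{proof}
Suppose that it is. For $a\in O$, let $S^+(a)$ be the union of the sets $S(c)$ with $c\in Y(a)\cup\{a\}$. By Lemma~\ref{l:neumann}, there are $a,q\in O$ with $S^+(a)\cap S^+(q)=\emptyset$. By \eqref{e:generic} this pair has type $6A$, so $(a,q_3)=\frac18$. By Lemma~\ref{l:partners}, either $q_3\in Y(a)$ or $a\in Y(q_3)$. In the second case, applying $\tau_{q_2}$ gives $q_4\in Y(q)$. So by \eqref{e:generic} one of the pairs $\{q_3,q\}$ and $\{q_4,a\}$ has type $6A$. But both have type $3A$.
\end{proof}

\begin{lem}\label{l:three}
If the generic type of $O$ is $3A$ or $3C$, then either $G(O)$ is locally finite or $O$ contains a $5$-generic subset.
\end{lem}

\begin{proof}
If all pairs of distinct axes in $O$ have order $3$, then $G(O)$ is locally finite by Lemma~\ref{l:fischer}. Otherwise, since $O$ is closed, it contains a pair of order $m\in\{2,5\}$. Among the pairs of order $m$ in $O$, choose $\{a,q\}$ so that $\Delta=S(a)\cap S(q)$ has the largest possible size. Let $F$ be the union of the finite $G_a$-orbits on $\Omega$ that meet $S(q)$. Note that $\Delta\subseteq F$.

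Take $z$ and $p_{ij}$ as in Theorem~\ref{t:three}. For $b\in O$ and $g\in G_0$ we have $\tau_b\tau_{b^g}=[\tau_b,g]\in G_0$, so $z\in G_0$. Hence $z$ lies in $H=G_\Delta$. The pair $\{q,q^z\}$ has order $m$, and
\[
\Delta\subseteq F\cap S(q)\subseteq S(q^z)\cap S(q).
\]
By maximality, these three sets are equal. Thus every point of $S(q)\setminus\Delta$ has an infinite $G_a$-orbit. As $G_a\cap H$ has finite index in $G_a$, it also has an infinite $H$-orbit. Since $q^z\neq q$, we have $q\notin\Delta$.

Lemma~\ref{l:limit} now provides an $H$-invariant limit vector $y=y(q,H)$ of $q^H$, with
\[
(y,y)=(y,q)=(q^z,q),\qquad (y,a)=(q,a).
\]
If $m=2$, then $(y,y)\in\{0,\frac18\}$, contrary to Proposition~\ref{p:cliques}. So $m=5$, and all of these inner products equal $\frac3{128}$.

The involution $t=\tau_{q_3}$ interchanges $a$ and $q$, so it preserves $\Delta$ and normalises $H$. Hence $y^t$ is a limit vector of $a^H$, and $(y,y^t)=(y,a)=(y,y)$. Therefore $t$ fixes $y$. As $z$ fixes $y$ too, so do $t^z$ and $t^{z^{-1}}$. These three involutions belong to the points $p_{30}$, $p_{03}$ and $p_{-3,-3}$. The reflections in three non-collinear points of the affine plane over $\Z/5\Z$ generate a transitive group. So, by Theorem~\ref{t:three}(iii), $\tau_q=\tau_{p_{10}}$ lies in $\langle t,t^z,t^{z^{-1}}\rangle$ and fixes $y$.

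It follows that $G(q^H)$ fixes $y$. Every axis $p$ of the closed set $O'=\overline{q^H}\subseteq O$ thus satisfies $(p,y)=\frac3{128}$. If $b_n\in q^H$ tends weakly to $y$, then $\{p,b_n\}$ has type $5A$ for almost all $n$. Hence $O'$ is $5$-generic.
\end{proof}

\begin{lem}\label{l:four}
If the generic type of $O$ is $4A$ or $4B$ and $B\subseteq O$ is finite, then $x_O$ is not a limit vector of $\overline B$.
\end{lem}

\begin{proof}
Put $P=G(B)$ and $T=\{\tau_c\mid c\in\overline B\}$. Suppose that distinct axes $b_n\in\overline B$ tend weakly to $x_O$. We may assume that they lie in one $P$-orbit, which is then infinite. Let $g\in P$ and $c\in\overline B$. By Lemma~\ref{l:type}, the pair $\{b_n^g,c\}$ has the generic type for almost all $n$. By Lemma~\ref{l:partners},
\begin{equation}\label{e:displacement}
b_n^{g\tau_c}\in Y(b_n^g)\qquad\text{for almost all }n.
\end{equation}

Identify two sequences of axes if they agree on a member of a fixed non-principal ultrafilter, and let $Z$ be the $P$-orbit of the class of $(b_n)$. Let $r$ be the common size of the sets $Y(a)$ with $a\in O$. By \eqref{e:displacement}, each point of $Z$ has at most $r$ images under $T$. So $R=|Z|$ is finite, by Lemma~\ref{l:dietzmann}.

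However, for each $n$ there are $R+1$ words of length at most $R$ in the generators of $P$ that send $b_n$ to distinct axes. There are only finitely many such words, so one choice of words serves for all $n$ in a member of the ultrafilter. Then $|Z|>R$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $G$ is infinite. For a finite set $B\subseteq A$ with $G(B)$ infinite, let $\mu(B)$ be the least value of $(y,y)$ as $y$ runs over the limit vectors of $\overline B$. The function $\mu$ takes finitely many values. Replacing $A_0$ by a set at which $\mu$ is largest, we may assume that $\mu(B)\leq\mu(A_0)$ for all such $B$.

For each of the finitely many $G_0$-orbits $O$ on $A$, let $M_O=\langle\tau_a\tau_b\mid a,b\in O\rangle$. This is a normal subgroup of $G_0$, and the product $M$ of these subgroups is normal in $G$. The elements $\tau_a$ with $a\in A$ have finitely many images in $G/M$, so $G/M$ is finite by Lemma~\ref{l:dietzmann}. Hence $M$ is finitely generated and infinite. A product of locally finite normal subgroups is locally finite, so for some $O$ the group $G(O)$ is not locally finite. Choose a finite set $B\subseteq O$ with $G(B)$ infinite. In particular, $O$ is infinite.

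The set $\overline B\subseteq O$ has a limit vector $y$ with $(y,y)=\mu(B)\leq\mu(A_0)\leq\lambda_O$. By \eqref{e:least}, $y=x_O$. So, by Lemmas~\ref{l:six} and~\ref{l:four}, the generic type of $O$ is $3A$, $3C$ or $5A$. In the first two cases $O$ contains a $5$-generic subset by Lemma~\ref{l:three}, and in the last case $O$ is itself $5$-generic. Finally, in a $5$-generic set we can choose axes one at a time so that each has type $5A$ with all of its predecessors.
\end{proof}

\subsection{The weight four inequality}

For $u,v\in V$, put
\[
K(u,v)=\tfrac18(u,v)^2+\tfrac1{10}(u\cdot u,v\cdot v)+(u\cdot v,u\cdot v).
\]

\begin{defn}
The algebra $V$ obeys the \emph{weight four inequality} if $\sum_{i,j}c_ic_jK(u_i,u_j)\geq0$ for all $u_1,\dots,u_n\in V$ and $c_1,\dots,c_n\in\mathbb R$.
\end{defn}

The Norton inequality expresses positivity in weight three of a vertex operator algebra \cite{Miyamoto}. We now check that the inequality above arises in the same way. Similar computations in weight four underlie Matsuo's trace formulae \cite{Matsuo}.

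\begin{prop}
Let $\bigoplus_{n\geq0}V_n$ be a real vertex operator algebra with $V_0=\mathbb R\mathbf 1$, $V_1=0$ and a positive definite invariant form such that $\langle\mathbf 1,\mathbf 1\rangle=1$. Then $V_2$, with $u\cdot v=\frac12u_{(1)}v$ and $(u,v)=4\langle u,v\rangle$, obeys the weight four inequality. In particular, so does the Griess algebra.
\end{prop}

\begin{proof}
For $u,v\in V_2$, the adjoint of $u_{(n)}$ is $u_{(2-n)}$, and the commutator formula gives
\[
[u_{(3)},v_{(-1)}]=[u_{(1)},v_{(1)}]+2(u_{(1)}v)_{(1)}+\langle u,v\rangle .
\]
It follows that $\langle u_{(-1)}u,v_{(-1)}v\rangle=\frac18(u,v)^2+(u\cdot u,v\cdot v)+(u\cdot v,u\cdot v)$. Moreover, $L_1^2u_{(-1)}u=6u_{(1)}u$, and $L_1^2L_{-1}^2$ acts on $V_2$ as $40$. So the vectors $\Lambda_u=u_{(-1)}u-\frac3{20}L_{-1}^2u_{(1)}u$ satisfy $\langle\Lambda_u,\Lambda_v\rangle=K(u,v)$.
\end{proof}

The algebras in this proposition are finite-dimensional. The next theorem shows that, for the finiteness of the group, the inequality alone is enough.

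\begin{thm}\label{t:W4}
Let $V$ be a Majorana algebra of arbitrary dimension that obeys the weight four inequality. Then every finite set of axes of $V$ has a finite Miyamoto group.
\end{thm}

\begin{proof}
Suppose not. By Theorem~\ref{t:main}, there is a countable $5$-generic set $O$ of axes. Call a sequence $(b_n)$ in $O$ \emph{generic} if each $a\in O$ has type $5A$ with almost all $b_n$. Generic sequences exist and are permuted by $G(O)$. They all converge weakly to the same vector $x$ in the closed span of $O$. This vector is fixed by $G(O)$, and $(x,x)=(x,a)=\lambda$ for $a\in O$, where $\lambda=\frac3{128}$.

By hypothesis, there are vectors $\Lambda_u$ in a Hilbert space with $(\Lambda_u,\Lambda_v)=K(u,v)$. For a pair $\{a,b\}$ of type $5A$, Theorem~\ref{t:sakuma}(iv) gives $(a\cdot b,a\cdot b)=769/2^{18}$, and so $K(a,b)$ equals
\[
\kappa=\frac{\lambda^2}8+\frac\lambda{10}+\frac{769}{2^{18}}=\frac{7007}{5\cdot2^{18}}.
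\]
As above, for all generic sequences $(b_n)$ the vectors $\Lambda_{b_n}$ converge weakly to the same vector $\Lambda$, and $(\Lambda,\Lambda)=\kappa$.

Let $u\in V$. The numbers $(b_n,u)$, $(b_n\cdot u,u)=(b_n,u\cdot u)$ and $K(b_n,u)$ converge, and hence so does $(b_n\cdot u,b_n\cdot u)$. By M4 and M5, $(u^{\tau_b},u)$ is a fixed linear combination of $(u,u)$, $(b,u)^2$, $(b\cdot u,u)$ and $(b\cdot u,b\cdot u)$. Therefore $\tau_{b_n}$ converges in the weak operator topology to a self-adjoint contraction $\Theta$ of $\cH$. This limit does not depend on the generic sequence, so $\Theta$ commutes with $G(O)$.

We claim that $\Theta a=x$ for all $a\in O$. The operator $\Theta$ preserves the weak closure of $O$, whose elements have only finitely many different norms. So $\|\Theta^ka\|$ is eventually constant. By the spectral theorem, $a=a_0+a_++a_-$, where $\Theta a_0=0$ and $\Theta a_\pm=\pm a_\pm$. The vector $a_-$ is fixed by $\tau_a$, while $a_-^{\tau_{b_n}}$ tends to $-a_-$ weakly, and hence in norm. Since $(\tau_a\tau_{b_n})^5=1$ for almost all $n$, it follows that $a_-=0$. Thus
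\[
(\Theta a,\Theta a)=(\Theta a,a)=\lim_n\,(a^{\tau_{b_n}},a)=\lambda .
\]
Also $(\Theta a,x)=(a,x)=\lambda=(x,x)$, which proves the claim.

Now take $q=b_n$. Then $q_1$ and $q_2=a^{\tau_{b_n}}$ tend weakly to $x$, and so do their images $q_{-1}$ and $q_{-2}$ under $\tau_a$. By Theorem~\ref{t:sakuma}(iv),
\[
a\cdot(q_1+q_2)=\tfrac1{64}(3a+q_1+q_2-q_{-1}-q_{-2}).
\]
In the limit we obtain $\ad_a(x)=\lambda a$.

Choose convex combinations $u_k$ of elements of $O$ that tend to $x$ in norm. Then $\|a\cdot u_k-\lambda a\|\leq\|u_k-x\|$ for all $a\in O$, and so $u_k\cdot u_k\to\lambda x$. Hence $K(a,u_k)\to\frac{49}{40}\lambda^2$ uniformly for $a\in O$, and we have
\[
(\Lambda,\Lambda_{u_k})\to\tfrac{49}{40}\lambda^2,\qquad(\Lambda_{u_k},\Lambda_{u_k})\to\tfrac18\lambda^2+\tfrac{11}{10}\lambda^3 .
\]
The Cauchy--Schwarz inequality gives $\kappa\bigl(\frac18+\frac{11}{10}\lambda\bigr)\geq\bigl(\frac{49}{40}\bigr)^2\lambda^2$. After multiplication by $6400\cdot2^{18}$, this reads $1352351\geq1382976$; a contradiction.
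\end{proof}

\begin{rmk}
In \cite{MSW}, minimal $3$-generated Majorana algebras are reduced to finite minimal $3$-generated $6$-transposition groups under the assumption that the Miyamoto group is finite. By Theorem~\ref{t:W4}, this assumption always holds for algebras obeying the weight four inequality. For arbitrary Majorana algebras, Theorem~\ref{t:main} leaves a single question open: can the closure of a finite set of axes contain a $5$-generic subset?
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} V.~A.~Afanasev and A.~Mamontov, On $3$-generated $6$-transposition groups, arXiv:2303.14144.

\bibitem{CR} A.~Castillo-Ramirez, Fusion rules from the Norton inequality, arXiv:2607.03237.

\bibitem{ChH} A.~Chevalier and E.~Hrushovski, Piecewise interpretable Hilbert spaces, arXiv:2110.05142.

\bibitem{Conway} J.~H.~Conway, A simple construction for the Fischer--Griess monster group, \emph{Invent. Math.} 79 (1985), 513--540.

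\bibitem{CH} H.~Cuypers and J.~I.~Hall, The $3$-transposition groups with trivial center, \emph{J. Algebra} 178 (1995), 149--193.

\bibitem{Doro} S.~Doro, Simple Moufang loops, \emph{Math. Proc. Cambridge Philos. Soc.} 83 (1978), 377--392.

\bibitem{Fischer} B.~Fischer, Distributive Quasigruppen endlicher Ordnung, \emph{Math. Z.} 83 (1964), 267--303.

\bibitem{Gorshkov} I.~Gorshkov, Groups of generalized Moufang type and $\mathbb Z_2$-graded algebras, arXiv:2603.01988.

\bibitem{GMMS} I.~Gorshkov, J.~McInroy, T.~Mudziiri Shumba and S.~Shpectorov, Automorphism groups of axial algebras, arXiv:2311.18538.

\bibitem{GS} I.~Gorshkov and S.~Shpectorov, Axial algebras: questions and conjectures, arXiv:2606.30048.

\bibitem{Griess} R.~L.~Griess, The friendly giant, \emph{Invent. Math.} 69 (1982), 1--102.

\bibitem{HRS} J.~I.~Hall, F.~Rehren and S.~Shpectorov, Primitive axial algebras of Jordan type, \emph{J. Algebra} 437 (2015), 79--115.

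\bibitem{Host} B.~Host, Le th\'eor\`eme des idempotents dans $B(G)$, \emph{Bull. Soc. Math. France} 114 (1986), 215--223.

\bibitem{Ivanov} A.~A.~Ivanov, \emph{The Monster Group and Majorana Involutions}, Cambridge University Press, 2009.

\bibitem{IPSS} A.~A.~Ivanov, D.~V.~Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana representations of the symmetric group of degree $4$, \emph{J. Algebra} 324 (2010), 2432--2463.

\bibitem{KMS} S.~Khasraw, J.~McInroy and S.~Shpectorov, Enumerating $3$-generated axial algebras of Monster type, arXiv:1809.10657.

\bibitem{MSW} A.~Mamontov, A.~Staroletov and M.~Whybrow, Minimal $3$-generated Majorana algebras, \emph{J. Algebra} 524 (2019), 367--394.

\bibitem{Matsuo} A.~Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, \emph{Comm. Math. Phys.} 224 (2001), 565--591.

\bibitem{McInroy} J.~McInroy, $3$-generated axial algebras with a minimal Miyamoto group, arXiv:2004.11773.

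\bibitem{MS} J.~McInroy and S.~Shpectorov, From forbidden configurations to a classification of some axial algebras of Monster type, \emph{J. Algebra} 627 (2023), 58--105.

\bibitem{Miyamoto} M.~Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, \emph{J. Algebra} 179 (1996), 523--548.

\bibitem{BHN} B.~H.~Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954), 236--248.

\bibitem{PMN} P.~M.~Neumann, The structure of finitary permutation groups, \emph{Arch. Math.} 27 (1976), 3--17.

\bibitem{Norton} S.~P.~Norton, The Monster algebra: some new formulae, in \emph{Moonshine, the Monster, and Related Topics}, Contemp. Math. 193, Amer. Math. Soc., 1996, 297--306.

\bibitem{Sakuma} S.~Sakuma, $6$-transposition property of $\tau$-involutions of vertex operator algebras, \emph{Int. Math. Res. Not.} (2007), rnm030.

\bibitem{Whybrow} M.~L.~Whybrow, Majorana algebras generated by a $2A$ algebra and one further axis, arXiv:1709.01858.

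\end{thebibliography}

\end{document}
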